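\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\swapnumbers
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\hG}{\widehat{\mathbb{G}}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
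\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coind}{coind}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\tqed}{\leavevmode\unskip\nobreak\hfill\quad$\triangleleft$}

\begin{document}

\title[Periodicity under representation spheres]{Periodicity under representation spheres\\ for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact Lie group, $X$ a compact $G$-spectrum, and $S^\alpha$ an invertible $G$-spectrum. We determine when $\Sigma^{n\alpha}X\simeq X$ for some $n\geq 1$. Beyond the evident condition on dimensions of fixed points there is exactly one obstruction, a logarithm of $S^\alpha$ lying in $[X,\Sigma X]^G\otimes\Q$. It vanishes identically if and only if $G$ has rank at most one.

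We deduce necessary and sufficient conditions, in terms of representation theory alone, for the periodicity of the cofiber of an Euler class, of all objects in a thick ideal, and of all $G$-ring spectra with isotropy in a given family.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $G$ be a compact Lie group. We write the Picard group $\Pic(G)$ of genuine $G$-spectra additively, with $S^\alpha$ the invertible $G$-spectrum named by $\alpha$, and we define integers $|\alpha^H|$ by $\Phi^HS^\alpha\simeq S^{|\alpha^H|}$. The main examples come from $\alpha\in RO(G)$. Call a $G$-spectrum $X$ \emph{$\alpha$-periodic} if $\Sigma^{n\alpha}X\simeq X$ for some $n\geq 1$, and set $\supp(X)=\{H\subset G:\Phi^HX\neq 0\}$. A nonzero finite spectrum is not equivalent to a proper shift of itself, so a compact $\alpha$-periodic $G$-spectrum satisfies the \emph{dimension condition}
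\begin{equation}\tag{D}\label{D}
|\alpha^H|=0\quad\text{for all }H\in\supp(X).
\end{equation}

The first examples are the cofibers $C(a_\lambda)\simeq D(S(\lambda)_+)$ of Euler classes $a_\lambda\colon S^{-\lambda}\to S^0$. For $G=C_2$ their periodicity, observed by Bredon \cite{Bre}, is a form of James periodicity \cite{Jam}. For $X=S^0$ and any $G$, work of tom Dieck and Petrie \cite{tDP} shows that \eqref{D} is sufficient.

Balderrama \cite{Bal} initiated the general study of these equivalences. His $RO(G)$-graded $J$-homomorphism produces a unit in $\pi_\alpha^GD(Z_+)$ whenever $\alpha$ vanishes in $KO_G^0(Z)$ \cite[Theorem 2.2.1]{Bal}. For \emph{finite} $G$ and $\alpha\in RO(G)$, he gives a dimension criterion for the periodicity of $G$-ring spectra and of compact $G$-spectra \cite[Theorems 5.2.2 and 5.2.3]{Bal}. That criterion tests \eqref{D} on cyclic subgroups only. This is enough when $\supp(X)$ is closed under subgroups, as it is for $C(a_\lambda)$, but not in general (Example~\ref{ex:cyclic}). More recently, Burklund, Hausmann, Levy, and Meier proved a periodicity theorem for finite groups. It includes the sufficiency of \eqref{D} for compact $p$-local $G$-spectra and $\alpha\in RU(G)$ \cite[Theorem 1.10]{BHLM}.

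Here we solve the problem integrally, for all compact Lie groups and all invertible $G$-spectra. In this generality the answer is no longer a matter of dimensions.

\subsection{Summary}

To a compact $G$-spectrum $X$ and a class $\alpha\in\Pic(G)$ satisfying \eqref{D} we attach a \emph{logarithm}
\[
\ell_X(\alpha)\in[X,\Sigma X]^G\otimes\Q,
\]
which is natural in $X$ and additive in $\alpha$.

\begin{theorem}[Theorem~\ref{thm:main}]\label{intro:main}
For a compact Lie group $G$, a compact $G$-spectrum $X$, and $\alpha\in\Pic(G)$, the following are equivalent.
\begin{enumerate}
\item $X$ is $\alpha$-periodic.
\item Condition \eqref{D} holds and the rationalization $X_\Q$ is $\alpha$-periodic.
\item Condition \eqref{D} holds and $\ell_X(\alpha)=0$.\tqed
\end{enumerate}
\end{theorem}

\begin{ex}[Example~\ref{ex:torus}]
Let $\bbT$ be the circle group, let $\theta,\chi$ be the coordinate characters of $\bbT^2$, and let $\alpha$ underlie $\chi(1-\theta)^k$ with $k\geq 1$. The spectra $C(a_\theta^m)$ for $m\geq 1$ all satisfy \eqref{D}, and they all generate the same thick ideal. But $C(a_\theta^m)$ is $\alpha$-periodic if and only if $m\leq k$. So no condition on supports or chromatic types can replace the logarithm.\tqed
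\end{ex}

\begin{cor}[Corollary~\ref{cor:small} and Example~\ref{ex:rank}]
Condition \eqref{D} implies $\alpha$-periodicity for all compact $X$ and all $\alpha$ if and only if $G$ has rank at most one. For arbitrary $G$, it does so whenever $\supp(X_\Q)$ consists of finite groups.\tqed
\end{cor}

Because the logarithm is linear, it can be computed by transfer arguments. The answers involve the following polynomials.

\begin{defn}
A \emph{toral pair} $(\theta,\chi)$ in $G$ is a pair of characters of a closed subgroup $M\subset G$ for which $(\theta,\chi)\colon M\to\bbT^2$ is surjective. For $\alpha\in RO(G)$, set
\[
q^\alpha_{\theta,\chi}(t)=\sum_{j\in\Z}\langle\alpha,\chi\theta^j\rangle_M\,t^j\in\Z[t^{\pm1}],
\]
where $\langle\alpha,\omega\rangle_M$ is the multiplicity of $\omega$ in $\bbC\otimes\res^G_M\alpha$.\tqed
\end{defn}

\begin{theorem}[Theorems~\ref{thm:ideal} and~\ref{thm:family}]
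Let $\alpha\in RO(G)$ and let $X$ be compact. Every compact $G$-spectrum in the thick $\otimes$-ideal generated by $X$ is $\alpha$-periodic if and only if \eqref{D} holds and
\[
\ker\theta\in\supp(X_\Q)\implies q^\alpha_{\theta,\chi}=0
\]
for all toral pairs. With a family $\calF$ in place of both supports, the same conditions hold if and only if every $G$-ring spectrum supported in $\calF$ has a unit in some degree $n\alpha$ with $n\geq 1$.\tqed
\end{theorem}

\begin{theorem}[Theorem~\ref{thm:euler}]
Let $\lambda$ be a $G$-representation and $\alpha\in RO(G)$. Then $C(a_\lambda)$ is $\alpha$-periodic if and only if
\begin{enumerate}
\item $|\alpha^H|=0$ whenever $\lambda^H\neq0$, and
\item for every toral pair, $q^\alpha_{\theta,\chi}$ vanishes at $t=1$ to order at least $\frac12|\lambda^{\ker\theta}|$.\tqed
\end{enumerate}
\end{theorem}

As a consequence, if $G$ is connected and its image in $O(\lambda)$ has rank at least two, then every period of $C(a_\lambda)$ in $RO(G)$ has a multiple realized by Balderrama's $J$-homomorphism (Corollary~\ref{cor:connected}). All of these results concern the existence of a period $n\alpha$. We do not determine the least $n$.

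The proof of Theorem~\ref{intro:main} has three parts. Section~\ref{sec:charts} trivializes a power of $S^\alpha$ on a cover of $X$, in such a way that the transition function is unipotent. Section~\ref{sec:log} takes the logarithm of the resulting descent datum and solves the rational problem. Section~\ref{sec:integral} clears denominators.

We borrow several ideas. Localizing invertible $G$-spectra over the Burnside ring goes back to \cite{tDP,FLM}, and we use descent in the form developed in \cite{MNN}. Killing differentials by raising to powers is the method of Hopkins and Smith \cite{HS}, and is also used in \cite{Bal}. Our reduction to abelian subquotients is a standard kind of argument in the rational theory \cite{Gre}, and has a $p$-local analogue in \cite{BHLM}. The comparison of Euler classes in Lemma~\ref{lem:moments} is a classical technique for torus actions \cite{Hsi}.

\section{Local trivializations}\label{sec:charts}

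In this section we show that \eqref{D} makes a power of $S^\alpha$ locally trivial over $X$.

\subsection{Preliminaries}\label{ssec:prelim}

Subgroups are closed. They form a compact space $\Sub(G)$ in the Hausdorff metric. They also satisfy the descending chain condition, so we may induct over them. We write $\calP$ for the family of proper subgroups of the group at hand. A subgroup $K\subset H$ is \emph{cotoral} if it is normal and $H/K$ is a torus. This relation is transitive, so every subgroup of $G$ is cotoral in one with finite Weyl group.

A \emph{compact rational} $G$-spectrum is a compact object of $\Sp^G_\Q$. A \emph{$G$-ring spectrum} is a monoid in the homotopy category. An element $x$ of a ring is \emph{unipotent} if $x-1$ is nilpotent. The letter $p$ denotes a prime or $0$, with $\bbF_0=\Z_{(0)}=\Q$.

We use the following standard facts.
\begin{enumerate}
\item[(a)] The functors $\Phi^H$ are jointly conservative \cite[Proposition 3.3.10]{Sch}. Applying this to a telescope shows that, for a $G$-ring spectrum $R$, a class $x\in\pi_0^GR$ is nilpotent if every $\Phi^Hx$ is.
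\item[(b)] For $b\in A(G)=\pi_0^GS$, write $b(K)$ for the degree of $\Phi^Kb$. This identifies $A(G)\otimes\Q$ with the ring of locally constant, conjugation invariant functions $\Sub(G)\to\Q$ that are constant along cotoral inclusions. If $K'/K\cong C_p$, then $b(K)\equiv b(K')\pmod p$ for $b\in A(G)$. If $W_GH$ is finite and $b\in A(H)$, then $\tr_H^G(b)$ has degree $|W_GH|\,b(H)$ at $H$, and degree zero at subgroups not subconjugate to $H$. See \cite[Chapter 5]{tD} and \cite[Chapter V]{LMS}.
\item[(c)] The classes $\alpha$ with $|\alpha^H|=0$ for all $H$ form a copy of $\Pic(A(G))$ \cite[Theorem 0.1]{FLM}. If $G$ is a torus, then $A(G)=\Z$ and this group vanishes.
\end{enumerate}

We take $S^{n\alpha}$ to mean $(S^\alpha)^{\otimes n}$. Even $n$ avoids all questions of sign. The symmetry of $S^{n\alpha}\otimes S^{n\alpha}$ is then homotopic to the identity. Moreover, if $|\alpha^K|=0$, the two equivalences $\Phi^KS^\alpha\simeq S^0$ induce the same equivalence $\Phi^KS^{n\alpha}\simeq S^0$, and we use it to define degrees.

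The first lemma is well known; compare \cite{BGH}.

\begin{lemma}\label{lem:constant}
Consider finitely many compact, or compact rational, $G$-spectra and finitely many homotopy classes of maps between them. The isomorphism class of the diagram obtained by applying $\Phi^K$ is a locally constant function of $K\in\Sub(G)$.
\end{lemma}
\begin{proof}
Subgroups close to $H$ are conjugate into $H$ by elements close to the identity \cite{MZ}. So it suffices to prove constancy near $G$. The diagram becomes isomorphic to the inflation of its $G$-geometric fixed points after tensoring with $\widetilde E\calP=\colim_{V^G=0}S[a_V^{-1}]$. By compactness, this already happens after inverting a single $a_V$. Finally, $V^K=0$ for all $K$ close to $G$.
\end{proof}

\begin{lemma}\label{lem:algebraic}
If $R$ is a compact rational $G$-ring spectrum, then every $x\in\pi_0^GR$ is algebraic over $\Q$.
\end{lemma}
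\begin{proof}
By Lemma~\ref{lem:constant} and the compactness of $\Sub(G)$, multiplication by $x$ has only finitely many characteristic polynomials on the finite-dimensional vector spaces $\pi_*\Phi^KR$. If $g$ is their product, then $g(x)$ is nilpotent by (a).
\end{proof}

For $K\subset H$, write $K\sim_pH$ if $b(K)\equiv b(H)\pmod p$ for all $b\in A(H)$. By (b), $K\sim_0H$ exactly when $K$ is cotoral in $H$. Let $\mathfrak q(H,p)\subset A(H)$ be the prime ideal of those $b$ with $p\mid b(H)$. If $K\not\sim_pH$, then some element $b-b(K)$ lies outside $\mathfrak q(H,p)$ and has degree zero at $K$. Thus every $H$-spectrum $Y$ satisfies
\begin{equation}\label{eq:localsupport}
\supp(Y_{\mathfrak q(H,p)})\subset\{K:K\sim_pH\}.
\end{equation}

\begin{lemma}\label{lem:smith}
Let $X$ be a compact $G$-spectrum, or let $X$ be compact rational and $p=0$. If $K\sim_pH$ and $H_*(\Phi^KX;\bbF_p)=0$, then $H_*(\Phi^HX;\bbF_p)=0$.
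\end{lemma}
\begin{proof}
Replace $X$ by $X\oplus\Sigma X$ and suspend by a representation. We may then assume that $X$ is the suspension spectrum of a finite $H$-complex, or its rationalization.

The subgroups $K\subset H$ satisfying the two hypotheses form a closed set by Lemma~\ref{lem:constant}. A chain of subgroups converges to the closure of its union, so by Zorn's lemma we may take $K$ to be maximal in this set. By (b) and the fixed point theorems of Borel and Smith, $W_HK$ contains no circle and, if $p>0$, no element of order $p$. Hence $\tr_K^H(1)$ has degree nonzero modulo $p$ at $K$, and so also at $H$. This forces $K=H$.
\end{proof}

\subsection{Constructing charts}

Let $Z$ be a closed smooth $G$-manifold, possibly with components of different dimensions. A point $z\in Z^K$ gives a ring map $\Phi^KD(Z_+)\simeq D(Z^K_+)\to S$. We write $c(z,K)$ for the image of a class $c$ under this map, and use the same notation after localization.

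\begin{defn}
A \emph{chart} for $\alpha$ consists of such a manifold $Z$, a class $c\in\pi_0^GD(Z_+)$, and a class
\[
u\in\pi_{n\alpha}^GU,\qquad U=D(Z_+)[c^{-1}],
\]
with $n>0$ even. We require that whenever $z\in Z^K$ and $c(z,K)\neq0$, we have $|\alpha^K|=0$ and $u(z,K)=1$.\tqed
\end{defn}

Here $U$ is a commutative algebra in $\Sp^G$. We can replace $u$ by a power, and after doing so we can form finite disjoint unions of charts. Charts are preserved by restriction, by inflation, and by geometric fixed points for a normal subgroup.

\begin{lemma}\label{lem:unipotent}
In any chart, $u$ is a unit and $u\otimes u^{-1}\in\pi_0^G(U\otimes U)$ is unipotent.
\end{lemma}
\begin{proof}
The ring $\Phi^KU$ is a finite product of rings $D(Y_+)[1/m]$. Here $Y$ is a component of $Z^K$ and $m\neq 0$ is the value of $c$ on it. The same description applies to $\Phi^K(U\otimes U)$, using $Z^K\times Z^K$. Since $Y$ is a connected finite complex, a class in $\pi_0D(Y_+)[1/m]$ with value $1$ at a point is unipotent. Both claims now follow from (a).
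\end{proof}

\begin{prop}\label{prop:chart}
Suppose that $|\alpha^K|=0$ for all $K\sim_pH$. Then there is a chart for $\alpha$ with $Z=G/H$ in which $c\in\pi_0^GD(G/H_+)=A(H)$ satisfies $p\nmid c(H)$.
\end{prop}
\begin{proof}
We work with $H$-spectra. If $Y$ has connective geometric fixed points, then $Y$ is connective and $\pi_0^HY\to\pi_0\Phi^HY$ is onto. Indeed, by induction the restrictions of $Y$ to proper subgroups are connective, and hence so is $E\calP_+\otimes Y$. Both claims then follow from the isotropy separation sequence.

By \eqref{eq:localsupport}, this applies to the localizations of $S^{\pm\alpha}$ at $\mathfrak q(H,p)$. Clearing denominators gives $f\in\pi_\alpha^HS$ and $f'\in\pi_{-\alpha}^HS$ whose product $b=ff'\in A(H)$ satisfies $p\nmid b(H)$. Let $c_0=\prod_j(b-j)$, where $j$ runs over the finitely many values of $b$ that are divisible by $p$. Then $p\nmid c_0(H)$, and $c_0(K)\neq0$ exactly when $p\nmid b(K)$. For such $K$, both $\Phi^Kf$ and $\Phi^Kf'$ are nonzero, so $|\alpha^K|=0$. Define
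\[
d(K)=\begin{cases}\deg\Phi^K(f^2),&c_0(K)\neq0,\\1,&c_0(K)=0.\end{cases}
\]
No value of $d$ is divisible by $p$.

We claim that $d\in A(H)\otimes\Q$. It is conjugation invariant, and it is locally constant by Lemma~\ref{lem:constant}. Suppose that $K$ is cotoral in $K'$. Then $c_0$ takes a single value on all subgroups between $K$ and $K'$. If this value is nonzero, then $\Phi^KS^\alpha\simeq S^0$ as a $K'/K$-spectrum by (c), and $\Phi^Kf$ becomes an element of $A(K'/K)=\Z$. In either case $d(K)=d(K')$, which proves the claim.

We can therefore write $d=\sum_jj\epsilon_j$, where the $\epsilon_j\in A(H)\otimes\Q$ are finitely many orthogonal idempotents with sum $1$ and $p\nmid j$. Choose $N\geq1$ with all $N\epsilon_j\in A(H)$, and then $k\geq1$ with $j^k\equiv1\pmod{N\Z_{(p)}}$ for all these $j$. Then
\[
d^{-k}=1+\sum_j(j^{-k}-1)\epsilon_j
\]
lies in $A(H)[1/m]$ for some $m$ with $p\nmid m$. Take $c=mc_0$ and $u=d^{-k}f^{2k}$.
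\end{proof}

\subsection{Covers}

Given a chart, let $I=\Fib(S\to U)$ and $U^\bullet=U^{\otimes\bullet+1}$. We say that the chart \emph{covers} $X$ if $X$ is $U$-nilpotent, that is, if $X$ lies in the thick $\otimes$-ideal of $\Sp^G$ generated by $U$. Equivalently, $I^{\otimes m}\otimes X\to X$ is null for some $m$. In this case $X\simeq\Tot(U^\bullet\otimes X)$; see \cite[Section 4]{MNN}. In particular, $U\otimes-$ detects equivalences between covered objects. So if $R$ is a covered ring spectrum, then $R\to U\otimes R$ detects units.

\begin{lemma}\label{lem:cover}
Let $X$ be compact and let $p$ range over the primes, or let $X$ be compact rational and $p=0$. Suppose given a collection of charts with the following property: whenever $H_*(\Phi^HX;\bbF_p)\neq0$, one of the charts has a point $z\in Z^H$ with $p\nmid c(z,H)$. Then a finite disjoint union of these charts covers $X$.
\end{lemma}
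\begin{proof}
Let $\calI$ be the thick $\otimes$-ideal generated by the algebras $U$ of the given charts. The ring $R=\End(X)$ generates the same thick ideal as $X$. We prove by induction on $H$ that $R\otimes\coind_H^GW\in\calI$ for every $H$-spectrum $W$. The case $H=G$ and $W=S$ gives the lemma.

Let $\Bbbk$ be $\Z$ in the first case and $\Q$ in the second. As $\pi_0\Phi^HR$ is a finitely generated $\Bbbk$-module, the hypothesis implies that the numbers $c(z,H)$ generate the unit ideal in the image of $\Bbbk\to\pi_0\Phi^HR$. Pulling back the classes $c$ along finitely many maps $z\colon G/H\to Z$, we obtain $c_i\in A(H)$ and $k_i\in\Bbbk$ such that $b=1-\sum k_ic_i$ maps to zero in $\pi_0\Phi^HR$.

If $c_i$ acts invertibly on $W$, then $\coind_H^GW$ is a module over the corresponding algebra $U$, and so lies in $\calI$. We may therefore replace $W$ by
\[
W\otimes\bigotimes_i\Fib(S\to S[c_i^{-1}]).
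\]
Each $c_i$ now acts locally nilpotently on the homotopy groups of $R\otimes W$, so $b$ acts invertibly on $R\otimes W$.

On the other hand, $b\cdot1\in\pi_0^HR$ lifts to $E\calP_+\otimes R$, and hence to $Y_+\otimes R$ for a finite $H$-complex $Y$ without fixed points. Thus multiplication by $b$ on $R$ factors through $Y_+\otimes R$, and $R\otimes W$ is a retract of $Y_+\otimes R\otimes W$. By the Wirthm\"uller isomorphism, $Y_+\otimes W$ is a finite extension of spectra coinduced from proper subgroups of $H$. The inductive hypothesis finishes the proof.
\end{proof}

\begin{cor}\label{cor:cover}
A compact, or compact rational, $G$-spectrum satisfying \eqref{D} is covered by a chart for $\alpha$.
\end{cor}
\begin{proof}
If $H_*(\Phi^HX;\bbF_p)\neq0$, then every $K\sim_pH$ lies in $\supp(X)$ by Lemma~\ref{lem:smith}. Apply Proposition~\ref{prop:chart} and Lemma~\ref{lem:cover}.
\end{proof}

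\section{The logarithm of an invertible $G$-spectrum}\label{sec:log}

In this section we define $\ell_X(\alpha)$ and show that it controls rational periodicity. All spectra in this section, including the algebras $U$, are rationalized.

\subsection{Constructing the logarithm}

For a commutative $\Q$-algebra spectrum $A$, let $\bar A$ be the quotient of $\pi_0A$ by its nilradical. Set $\bbG_m(A)=GL_1(A)$ and $\bbG_a(A)=\Omega^\infty A$. For $\bbG$ either of these, let $\hG(A)\subset\bbG(A)$ be the union of the components that map to the identity of $\bbG(\bar A)$. There is a natural fiber sequence
\begin{equation}\label{eq:fiber}
\bbG(A)\to\bbG(\bar A)\to B\hG(A)\to B\bbG(A)\to B\bbG(\bar A).
\end{equation}
We recall the following standard fact.

\begin{lemma}
There is a natural equivalence of $\bbE_\infty$-groups $\log\colon\hG_m(A)\simeq\hG_a(A)$.
\end{lemma}
\begin{proof}
Consider $\colim_k\Map(\Q[y]/y^k,A)\to\Omega^\infty A$. The fiber over $x$ is the colimit of the spaces of nullhomotopies of $x^k$, along multiplication by $x$. It is contractible if $x$ is nilpotent and empty otherwise. So this colimit is $\hG_a(A)$.

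By the Yoneda lemma, the space of natural maps $\hG_a^{\,r}\to\hG_a$ is then the discrete set of power series in $r$ variables without constant term. Hence $\bbE_\infty$-group structures on this pointed functor are formal group laws over $\Q$, and their equivalences are isomorphisms of formal group laws. In the coordinate $1+y$, the group $\hG_m$ is the multiplicative law, and the series $\log(1+y)$ gives the equivalence.
\end{proof}

Fix a chart with $u\in\pi_{n\alpha}^GU$, and set $A^\bullet=(U^\bullet)^G$. The space $B\bbG_m(A^s)$ classifies free $U^s$-modules of rank one. So $S^{n\alpha}\otimes U^\bullet$ defines a point of $\Tot B\bbG_m(A^\bullet)$. By Lemma~\ref{lem:unipotent}, the class $u$ trivializes the image of this point in the groupoid of descent data $\Tot B\bbG_m(\bar A^\bullet)$. Thus \eqref{eq:fiber} yields a point
\[
\tau(u)\in\Tot B\hG_m(A^\bullet),
\]
which is trivialized by $u$ in cosimplicial degree zero. Define
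\[
\ell(u)\in\pi_0\Tot B\bbG_a(A^\bullet)\subset\pi_{-1}\Tot A^\bullet
\]
to be the image of $\log\tau(u)$.

\begin{defn}
Let $X$ be a compact rational $G$-spectrum satisfying \eqref{D}, and choose a chart covering $X$. The \emph{logarithm} $\ell_X(\alpha)\colon X\to\Sigma X$ is multiplication by $\frac1n\ell(u)$ on $X\simeq\Tot(U^\bullet\otimes X)$. The logarithm on a compact $G$-spectrum is the logarithm on its rationalization.\tqed
\end{defn}

\begin{prop}\label{prop:formal}
The map $\ell_X(\alpha)$ does not depend on the chart. It is additive in $\alpha$ and natural in $X$, and $\ell_{X\otimes Y}(\alpha)=\ell_X(\alpha)\otimes Y$ for compact $Y$. It is preserved by restriction, by inflation, and by geometric fixed points for a normal subgroup.
\end{prop}
\begin{proof}
If $u$ and $u'$ define charts on the same algebra $U$, then $\tau(uu')=\tau(u)\tau(u')$, so $\ell(uu')=\ell(u)+\ell(u')$. In particular, replacing $u$ by a power does not change $\ell_X(\alpha)$. The construction is natural for maps of algebras that preserve $u$. Two charts covering $X$ therefore give the same map as their disjoint union.

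If $U$ and $U'$ belong to charts for $\alpha$ and $\beta$ covering $X$, then $U\otimes U'$ covers $X$ and carries charts for both. This gives additivity. Naturality and the formula for $X\otimes Y$ follow by using one chart that covers all the objects involved.

Finally, an exact symmetric monoidal functor $\Psi$ preserves covers and induces a map of the cosimplicial rings $A^\bullet$ that carries $\tau(u)$ to $\tau(\Psi u)$. The equivalence $\Psi\Tot(U^\bullet\otimes X)\to\Tot(\Psi U^\bullet\otimes\Psi X)$ then intertwines the two multiplications.
\end{proof}

If $R$ is a ring, it follows that $\ell_R(\alpha)$ is right $R$-linear, and so vanishes exactly when it kills $1\in\pi_0^GR$. For $R=\End(X)=X\otimes DX$, its value on $1$ is adjoint to $\ell_X(\alpha)$. Hence
\begin{equation}\label{eq:end}
\ell_{\End(X)}(\alpha)=0\iff\ell_X(\alpha)=0.
\end{equation}

\subsection{Rational periodicity}

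The formal torsor $\tau(u)$ induces both a $\bbG_m$-torsor and a $\bbG_a$-torsor. A unit of degree $n\alpha$ trivializes the first, and a nullhomotopy of $\ell(u)$ trivializes the second. The idea of the next proof is that either trivialization has a Jordan decomposition, and that removing its semisimple part trivializes $\tau(u)$ itself.

\begin{prop}\label{prop:rational}
Let $R$ be an $\bbE_1$-ring whose underlying $G$-spectrum is compact rational and is covered by a chart with $u\in\pi_\gamma^GU$, where $\gamma=n\alpha$. The following are equivalent.
\begin{enumerate}
\item $\pi_\gamma^GR$ contains a unit.
\item $\ell_R(\alpha)=0$.
\item Some class in $\pi_\gamma^GR$ maps to $u$ times a unipotent element of $\pi_0^G(U\otimes R)$.
\end{enumerate}
\end{prop}
\begin{proof}
As $R\to U\otimes R$ detects units, (3) implies (1). We assume (1) or (2), and prove both (2) and (3).

Let $\calC$ be the Bousfield localization of $\Sp^G_\Q$ at $R$, with unit $\mathbf 1$. Every $R$-module is local, so this localization does not change the category of right $R$-modules, in which $R$ is compact. We keep the names $U$, $I$, $u$, $\tau=\tau(u)$ and $\ell(u)$ for their images under localization. The functor $R\otimes-$ is conservative on $\calC$ and preserves limits, because $R$ is dualizable. Therefore $\mathbf 1\simeq\Tot U^\bullet$ in $\calC$, and $\ell(u)\in\pi_{-1}^G\mathbf 1$.

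\emph{Step 1.} We construct a commutative algebra $P$ in $\calC$, an $\bbE_1$-map $P\to R$, and a class $x$ in degree zero with $U\otimes P\simeq U[x]$.

In case (1), let $\bbG=\bbG_m$ and let $P$ be the free commutative algebra on a class $f\colon S^\gamma\to P$. The symmetric groups act trivially up to homotopy on the powers of $S^\gamma$, and we are working rationally. So $P$ is also the free $\bbE_1$-algebra on $f$. Send $f$ to the given unit of $R$, and set $x=f/u$.

In case (2), let $\bbG=\bbG_a$ and let $\Lambda$ be the free commutative $\Q$-algebra on a class $l$ of degree $-1$. Sending $l$ to $\ell(u)$ makes $\calC$ linear over $\Lambda$. Let $P$ be the base change to $\calC$ of the differential graded algebra $\Lambda[y]$ with $dy=l$. This algebra is obtained from $\Lambda$ by freely adjoining a nullhomotopy of $l$, both as a commutative and as an associative $\Lambda$-algebra. So (2) gives an $\bbE_1$-map $P\to R$. Over $U\otimes P$, the class $\ell(u)$ has two nullhomotopies. One is $y$, and the other comes from the trivialization of $\tau$ in cosimplicial degree zero. Let $x$ be their difference.

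In both cases there is a cofiber sequence of $P$-bimodules $P\otimes L\otimes P\to P\otimes P\to P$. Here $L$ is $S^\gamma$ or $\mathbf 1$, and the first map is given by $f\otimes1-1\otimes f$ or $y\otimes1-1\otimes y$. We obtain a cofiber sequence of $(P,R)$-bimodules
\begin{equation}\label{eq:resolution}
P\otimes L\otimes R\to P\otimes R\to R.
\end{equation}

\emph{Step 2.} We refine the cover. By Lemma~\ref{lem:algebraic}, every element of $\pi_0^G(D(Z_+)\otimes R)$ is algebraic. This includes the central element $c$, so the localization $\pi_0^G(U\otimes R)$ is a quotient of this ring. Hence the image of $x$ in $\pi_0^G(U\otimes R)$ is algebraic. Let $g$ be the product of the distinct irreducible factors of its minimal polynomial. In case (1) we have $g(0)\neq0$. Set
\[
F=\Q[x]/(g),\qquad V=U\otimes F=U[x]/g,\qquad V^\bullet=V^{\otimes_P\bullet+1}.
\]
We claim that
\begin{equation}\label{eq:descent}
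R\simeq\Tot(V^\bullet\otimes_PR).
\end{equation}
The analogous statement holds for every $(V,R)$-bimodule. So it suffices to show that $R$ lies in the thick subcategory of $(P,R)$-bimodules generated by these.

For large $m$, the map $I^{\otimes m}\otimes R\to R$ is null as a map of right $R$-modules, since it is extended from a null map $I^{\otimes m}\to R$. By \eqref{eq:resolution}, the map $I^{\otimes2m}\otimes R\to R$ is then null as a map of $(P,R)$-bimodules. Thus $R$ is a retract of a finite extension of the bimodules $I^{\otimes j}\otimes U\otimes R$.

By \eqref{eq:resolution} again, $U\otimes R$ is a compact $(U[x],R)$-bimodule. It vanishes after inverting $g(x)$, so some power $g(x)^k$ is null on it as a bimodule map. It is therefore a retract of $(U\otimes R)/g^k$, which is a finite extension of copies of $(U\otimes R)/g=V\otimes_PR$. This proves \eqref{eq:descent}.

\emph{Step 3.} Let $A_V^\bullet=(V^\bullet)^G$. We show that $\tau$ becomes trivial in $\Tot B\hG_m(A_V^\bullet)$. Write $\tau'\in\Tot B\hG(A_V^\bullet)$ for the image of $\tau$ in case (1), and of $\log\tau$ in case (2).

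The image of $\tau'$ in $\Tot B\bbG(A_V^\bullet)$ is trivialized by $f$ in case (1), as $f$ is invertible in $V$, and by $y$ in case (2). By \eqref{eq:fiber}, this trivialization lifts $\tau'$ to
\[
\Tot\bbG(\bar A_V^\bullet)=\operatorname{Eq}\bigl(\bbG(\bar A_V^0)\rightrightarrows\bbG(\bar A_V^1)\bigr).
\]
The lift is computed in cosimplicial degree zero, by comparing this trivialization with the one given by $u$. So it is $x$, up to inversion in $\bbG$. In particular the two images of $x$ in $\bar A_V^1$ agree, and $x$ defines a ring map $F\to\Tot\bar A_V^\bullet$.

As $F$ is \'etale over $\Q$, we have $\Map(F,A)\simeq\Hom(F,\bar A)$ for every commutative $\Q$-algebra spectrum $A$. Our map therefore lifts to $F\to\Tot A_V^\bullet$, and so $x$ lifts to $\Tot\bbG(A_V^\bullet)$. By \eqref{eq:fiber}, the point $\tau'$ is trivial.

\emph{Step 4.} By Step 3, the class $\ell(u)$ vanishes in $\pi_{-1}\Tot A_V^\bullet$. By \eqref{eq:descent}, it acts on $R$ through this ring. This proves (2).

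The trivialization of $\tau$ also gives a class $v\in\pi_\gamma^G\Tot V^\bullet$ whose image in $\pi_\gamma^GV$ is $u$ times a unipotent element. By \eqref{eq:descent}, it induces a $(P,R)$-bimodule map $v\colon\Sigma^\gamma R\to R$, and $V\otimes_Pv$ is multiplication by that image. Hence the endomorphism $w=u^{-1}(U\otimes v)-1$ of the $(U[x],R)$-bimodule $U\otimes R$ is nilpotent on $(U\otimes R)/g$.

It follows that $g(x)$ acts invertibly on the telescope of $w$. It also acts nilpotently, so the telescope is zero. Since $w$ is left multiplication by $w(1)\in\pi_0^G(U\otimes R)$, this element is nilpotent. So $v(1)\in\pi_\gamma^GR$ is a class as in (3).
\end{proof}

\section{Integral periodicities}\label{sec:integral}

We return to integral $G$-spectra and prove the main theorem.

\subsection{Clearing denominators}

We will twice use that $\binom Nj=\frac Nj\binom{N-1}{j-1}$ is divisible by $m$ for $1\leq j\leq k$, provided that $N$ is divisible by $m\cdot k!$.

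\begin{lemma}\label{lem:integral}
Let $R$ be an $\bbE_1$-ring in $\Sp^G$ covered by a chart with $u\in\pi_\gamma^GU$. Suppose that $v\in\pi_\gamma^GR\otimes\Q$ maps to $u(1+y)$, where $y\in\pi_0^G(U\otimes R)\otimes\Q$ is nilpotent. Then $\pi_{k\gamma}^GR$ contains a unit for some $k\geq1$.
\end{lemma}
\begin{proof}
Write $y=y_0/m$ with $y_0$ integral. After multiplying $y_0$ and $m$ by an integer, we may assume that $y_0$ is nilpotent. For sufficiently divisible $k$, the binomial expansion shows that $(1+y)^k$ is the image of $1+y_1$, where $y_1$ is an integer polynomial in $y_0$ without constant term. Set $w=u^k(1+y_1)$. This is a unit in $\pi_{k\gamma}^G(U\otimes R)$.

Consider the multiplicative spectral sequence of the cosimplicial ring $U^\bullet\otimes R$, in degrees $\Z\gamma+\Z$. Its $E_1$-page is the normalized cochain complex of $\pi_\star^G(U^\bullet\otimes R)$, with the cup product. Rationally, $w\in E_1^0$ is the image of $v^k$. As rationalization is exact, every differential on every power of $w$ is torsion.

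Let $\eta_i\colon U\otimes R\to U^s\otimes R$ denote the map given by the $i$th vertex. Conjugation by $w$ acts on $E_1^s$ by
\[
T(z)=\eta_0(w)\,z\,\eta_s(w)^{-1}=\Bigl(\frac{\eta_0u}{\eta_su}\Bigr)^k(1+\eta_0y_1)\,z\,(1+\eta_sy_1)^{-1}.
\]
The first factor is central, and it is unipotent by Lemma~\ref{lem:unipotent}. So $T$ is a product of three commuting unipotent operators, and is itself unipotent.

Suppose that $w$ survives to $E_r$. Then so does $w^{-1}$, and $T$ acts unipotently on $E_r^r$. The Leibniz rule gives
\[
d_r(w^N)=\sum_{i=0}^{N-1}T^i(d_rw)\,w^{N-1}=\sum_{j\geq1}\binom Nj(T-1)^{j-1}(d_rw)\,w^{N-1}.
\]
Since $d_rw$ is torsion and $T-1$ is nilpotent, this vanishes for sufficiently divisible $N$. Replacing $w$ by $w^N$ and repeating, we find a power of $w$ that survives to any prescribed page.

The fiber of $R\to\Tot_s(U^\bullet\otimes R)$ is $I^{\otimes s+1}\otimes R$, and its map to $I\otimes R$ is null for large $s$. For such $s$, any class in $\pi_\star^G(U\otimes R)$ that lifts to $\Tot_s$ also lifts to $R$. So a power of $w$ lifts to $R$, and the lift is a unit because $U$ covers $R$.
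\end{proof}

\subsection{The periodicity criterion}

\begin{theorem}\label{thm:main}
For a compact $G$-spectrum $X$ and $\alpha\in\Pic(G)$, the following are equivalent.
\begin{enumerate}
\item $X$ is $\alpha$-periodic.
\item Condition \eqref{D} holds and $X_\Q$ is $\alpha$-periodic.
\item Condition \eqref{D} holds and $\ell_X(\alpha)=0$.
\end{enumerate}
If $X$ is an $\bbE_1$-ring, these are also equivalent to the existence of a unit in $\pi_{n\alpha}^GX$ for some $n\geq1$.
\end{theorem}
\begin{proof}
We saw in the introduction that (1) implies \eqref{D}, so (1) implies (2). Assume \eqref{D}. By Corollary~\ref{cor:cover}, a chart covers $X$, and hence also $R=\End(X)$. Equivalences $\Sigma^{n\alpha}X\simeq X$ are the same as units in $\pi_{n\alpha}^GR$, and likewise rationally.

Given (2), pass to powers so that the rational unit and $u$ have the same degree. Then (3) follows from Proposition~\ref{prop:rational} and \eqref{eq:end}. Given (3), the same two results supply the hypothesis of Lemma~\ref{lem:integral}, which gives (1). If $X$ is an $\bbE_1$-ring, this last argument applies with $R=X$ and produces a unit. Conversely, multiplication by a unit is an equivalence.
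\end{proof}

\section{Computing the obstruction}

We now give two tools for showing that the logarithm vanishes, and one for showing that it does not. Together they yield the representation-theoretic criteria stated in the introduction.

\subsection{Vanishing results}

\begin{lemma}\label{lem:finite}
Let $X$ be a compact rational $G$-spectrum satisfying \eqref{D}. Suppose that $\alpha$ is inflated from a quotient $\bar G=G/N$, and that every $H\in\supp(X)$ has finite image $\bar H\subset\bar G$. Then $\ell_X(\alpha)=0$.
\end{lemma}
\begin{proof}
A finite group has no proper cotoral subgroups. So for each $H\in\supp(X)$, Proposition~\ref{prop:chart} gives a $\bar G$-equivariant chart on $\bar G/\bar H$ with $c(\bar H)\neq0$. By Lemma~\ref{lem:cover}, $X$ is covered by the inflation of a $\bar G$-equivariant chart in which $Z$ has finite isotropy groups.

The powers of $Z$ also have finite isotropy groups. For a finite group $K$, the ring $\pi_*^KS\otimes\Q$ is reduced and concentrated in degree zero. The Atiyah--Hirzebruch spectral sequence therefore shows that each $A^s=(U^s_\Q)^{\bar G}$ has reduced $\pi_0$ and no homotopy in positive degrees. Thus $\hG_m(A^\bullet)$ is contractible, and $\ell(u)=0$ already before inflation.
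\end{proof}

For an abelian compact Lie group, let $\epsilon$ denote the idempotent in its rational Burnside ring that is supported on the cotoral subgroups. These are the subgroups meeting every component.

\begin{lemma}\label{lem:abelian}
A map $f\colon X\to Y$ of compact rational $G$-spectra is zero if, for every $M\subset G$, the map $\epsilon\,\Phi^{[M,M]}f$ of $M/[M,M]$-spectra is zero.
\end{lemma}
\begin{proof}
Let $Y'$ be the localization of $\res^G_MY$ at $\mathfrak q(M,0)$. By \eqref{eq:localsupport}, it is supported on cotoral subgroups of $M$, all of which contain $[M,M]$. Hence $\Phi^{[M,M]}$ is bijective on maps into $Y'$ \cite[Section II.9]{LMS}, and $\epsilon$ acts as the identity on $\Phi^{[M,M]}Y'$. So $f$ vanishes in $[X,Y']^M$.

By compactness, $b\cdot\res^G_Mf=0$ for some $b\in A(M)$ with $b(M)\neq0$. Then $\tr_M^G(b)\cdot f=0$. If $W_GM$ is finite, then $\tr_M^G(b)$ is nonzero at $M$. Every subgroup is cotoral in such an $M$, so the functions in the annihilator of $f$ in $A(G)\otimes\Q$ have no common zero on $\Sub(G)$. They therefore generate the unit ideal.
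\end{proof}

\begin{cor}\label{cor:small}
Let $X$ be a compact $G$-spectrum and let $\alpha\in\Pic(G)$ satisfy \eqref{D}. If $\supp(X_\Q)$ consists of finite groups, or if $G$ has rank at most one, then $X$ is $\alpha$-periodic.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main}, we must show that $\ell_X(\alpha)=0$. In the first case this is Lemma~\ref{lem:finite}. In the second, Lemma~\ref{lem:abelian} lets us assume that $G$ is abelian of dimension at most one, and replace $X$ by $\epsilon X_\Q$. The proper cotoral subgroups of $G$ are finite, so Lemma~\ref{lem:finite} applies unless $G\in\supp(X)$. In that case, Lemma~\ref{lem:smith} and Proposition~\ref{prop:chart} give a chart on a point with $c(G)\neq0$, and this covers $X$. Its cosimplicial ring $A^\bullet$ is constant, so $\tau(u)$ is trivial.
\end{proof}

\subsection{Euler classes}

For the rest of this section, $\alpha\in RO(G)$.

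\begin{lemma}\label{lem:characters}
If $|\alpha^K|=0$ for all $K$ cotoral in $M$, then $\langle\alpha,\omega\rangle_M=0$ for every character $\omega$ of $M$ of infinite order.
\end{lemma}
\begin{proof}
For every $d\geq1$ we have
\[
0=|\alpha^{\ker\omega^d}|-|\alpha^M|=2\sum_{i\geq1}\langle\alpha,\omega^{di}\rangle_M.
\]
Only finitely many of these multiplicities are nonzero, so the claim follows by descending induction on $d$.
\end{proof}

\begin{lemma}\label{lem:moments}
Let $G=\bbT^2$, with coordinate characters $\theta$ and $\chi$, and let $k\geq1$. If $C(a_\theta^k)$ is $\alpha$-periodic, then $(t-1)^k$ divides $q^\alpha_{\theta,\chi}(t)$.
\end{lemma}
\begin{proof}
Let $Z=S(k\theta)$ and $H=\ker\theta$. By Theorem~\ref{thm:main}, after replacing $\alpha$ by a multiple, there is a unit in $\pi_\alpha^GD(Z_+)$. We may represent it by a $G$-map $f\colon S^V\wedge Z_+\to S^W$, where $V$ and $W$ are complex and $\alpha=V-W$. In Borel cohomology,
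\[
H^*_G(Z;\Q)=\Q[x,y]/(x^k),\qquad x=c_1(\theta),\quad y=c_1(\chi).
\]

For $K\subset H$, the map $f^K\colon S^{V^K}\wedge Z_+\to S^{W^K}$ has degree $\pm1$ over each point of $Z$. Since $H^0_G(Z;\Q)=\Q$, it pulls the Thom class of $W^K$ back to that of $V^K\times Z$, up to sign. Restricting from $f^K$ to $f^H$ shows that $V^K/V^H$ and $W^K/W^H$ have the same Euler class in $H^*_G(Z;\Q)$, up to sign.

Put $m_{ij}=\langle\alpha,\chi^i\theta^j\rangle_G$, take $K$ cyclic of order $d$, and invert $y$. We obtain
\[
\prod_{i>0,\ d\mid i}\ \prod_j(iy+jx)^{m_{ij}}=\pm1
\]
for all $d\geq1$. Descending induction on $d$ gives $\prod_j(y+jx)^{m_{1j}}=\pm1$. Comparing degrees shows that $\sum_jm_{1j}=0$, and so $\prod_j(1+jx/y)^{m_{1j}}=1$. Taking logarithms gives $\sum_jj^rm_{1j}=0$ for $0<r<k$. Together these say that $q^\alpha_{\theta,\chi}$ vanishes to order at least $k$ at $t=1$.
\end{proof}

\subsection{Thick ideals and ring spectra}

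\begin{theorem}\label{thm:ideal}
Let $X$ be a compact $G$-spectrum. Every compact object in the thick $\otimes$-ideal generated by $X$ is $\alpha$-periodic if and only if \eqref{D} holds and $q^\alpha_{\theta,\chi}=0$ for all toral pairs with $\ker\theta\in\supp(X_\Q)$.
\end{theorem}
\begin{proof}
Suppose that the conditions hold. They pass to every object of the ideal, so it suffices to show that $\ell_X(\alpha)=0$. They also pass to restrictions and geometric fixed points. By Lemma~\ref{lem:abelian}, we may assume that $G$ is abelian and replace $X$ by $\epsilon X_\Q$.

Let $H\in\supp(X)$, and let $\chi$ be a character of $G$ that is nontrivial on the identity component $H^\circ$. We claim that $\langle\alpha,\chi\rangle_G=0$. If $H=G$, this follows from Lemmas~\ref{lem:smith} and~\ref{lem:characters}. Otherwise $G/H$ is a nontrivial torus. It has only finitely many characters $\omega\neq1$ with $\langle\alpha,\chi\omega\rangle_G\neq0$. Choose a circle $M/H\subset G/H$ on which all of them are nontrivial, and a surjection $\theta\colon M\to\bbT$ with kernel $H$. Then $(\theta,\chi)$ is a toral pair, and $\langle\alpha,\chi\rangle_G=\langle\alpha,\chi\rangle_M=0$.

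Thus $\alpha$ is inflated from $G/N$, where $N$ is the torus generated by the groups $H^\circ$ for $H\in\supp(X)$. Lemma~\ref{lem:finite} gives $\ell_X(\alpha)=0$.

Conversely, suppose that every compact object of the ideal is $\alpha$-periodic. Then \eqref{D} holds. Take a toral pair on $M$ with $\ker\theta\in\supp(X_\Q)$. Let $\Psi\colon\Sp^G\to\Sp^{\bbT^2}$ be restriction to $M$ followed by geometric fixed points for $\ker(\theta,\chi)$. Passing from $\alpha$ to $\Psi\alpha$ does not change $q^\alpha_{\theta,\chi}$. Let $C$ be the $\bbT^2$-spectrum $C(a_\theta^k)$. Its support consists of the subgroups of the circle $\ker\theta\subset\bbT^2$, and these lie in $\supp(\Psi X_\Q)$ by Lemma~\ref{lem:smith}.

Let $J=\Fib(S\to\End(X))$, and let $Y_s$ be the cofiber of $J^{\otimes s}\to S$. This is a compact object of the ideal, so $\ell_{Y_s}(\alpha)=0$. The map $\Psi J\to S$ is rationally null on geometric fixed points at every subgroup in $\supp(\Psi X_\Q)$. Hence $\colim_sC\otimes D(\Psi J)^{\otimes s}$ is rationally zero. By compactness, $(\Psi J)^{\otimes s}\otimes C\to C$ is rationally null for some $s$, and so $C_\Q$ is a retract of $\Psi Y_s\otimes C_\Q$.

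Proposition~\ref{prop:formal} now gives $\ell_C(\Psi\alpha)=0$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:moments}, $(t-1)^k$ divides $q^\alpha_{\theta,\chi}$. As $k$ was arbitrary, $q^\alpha_{\theta,\chi}=0$.
\end{proof}

\begin{theorem}\label{thm:family}
For a family $\calF$ of subgroups of $G$, the following are equivalent.
\begin{enumerate}
\item Every $G$-ring spectrum $R$ with $\supp(R)\subset\calF$ has a unit in $\pi_{n\alpha}^GR$ for some $n\geq1$.
\item $|\alpha^H|=0$ for all $H\in\calF$, and $q^\alpha_{\theta,\chi}=0$ for all toral pairs with $\ker\theta\in\calF$.
\end{enumerate}
\end{theorem}
\begin{proof}
Applied to endomorphism rings, (1) shows that all compact $G$-spectra supported in $\calF$ are $\alpha$-periodic. Then (2) follows from Theorem~\ref{thm:ideal}, taking $X=\Sigma^\infty_+G/H$ for $H\in\calF$.

Assume (2). Since $R\simeq E\calF_+\otimes R$, the unit of $R$ lifts to $Z_+\otimes R$ for a finite $G$-complex $Z$ with isotropy in $\calF$. Let $J=\Fib(S\to D(Z_+))$. By duality, $J\to S\to R$ is null, and hence so is $J\otimes R\to R$. Thus $\pi_\star^GR$ is a subring of $\pi_\star^G(D(Z_+)\otimes R)$.

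For the join $Z*Z$, the fiber of $S\to D((Z*Z)_+)$ is $J^{\otimes2}$. Since $J^{\otimes2}\otimes R\to J\otimes R$ is null, the subring above contains the image of $\pi_\star^GD((Z*Z)_+)$. The latter ring has a unit in some degree $n\alpha$, by Theorems~\ref{thm:ideal} and~\ref{thm:main}.
\end{proof}

\subsection{Cofibers of Euler classes}

For a complex representation $\lambda$, let $e_\lambda=\sum_i(-1)^i\Lambda^i\lambda\in RU(G)$. This class vanishes in $KU_G^0(S(\lambda))$. For any real representation $\lambda$, consider the condition
\begin{equation}\tag{E}\label{E}
\operatorname{ord}_{t=1}q^\alpha_{\theta,\chi}\geq\tfrac12|\lambda^{\ker\theta}|\quad\text{for all toral pairs }(\theta,\chi).
\end{equation}

\begin{lemma}\label{lem:divisor}
Let $G$ be abelian, and let $\lambda\neq0$ be a sum of complex characters $\omega$ of infinite order. Let $N$ be the torus generated by the groups $(\ker\omega)^\circ$. If \eqref{E} holds, then a positive multiple of $\bbC\otimes\alpha$ lies in $e_\lambda RU(G)+RU(G/N)$.
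\end{lemma}
\begin{proof}
By linear algebra, we may tensor with $\bbC$. Regard $\bbC\otimes RU(G)$ as the ring of functions on the complexification $G_\bbC$, which is a smooth affine variety. Divisibility by $e_\lambda=\prod_\omega(1-\omega)$ can be checked on orders of vanishing along the components of its divisor. These components are the cosets $D=hT_\bbC$ with $T=(\ker\omega)^\circ$ and $h\in\ker\omega$. The multiplicity of $D$ is $k=\frac12|\lambda^H|$, where $H=\langle h\rangle T$.

Write $\psi$ and $\psi^T$ for the characters of $\alpha$ and $\alpha^T$. We first show that
\begin{equation}\label{eq:order}
\psi-\psi^T\text{ vanishes to order at least }k\text{ along }D.
\end{equation}
The subgroup $M=HG^\circ$ is open in $G$, and $M/H$ is a circle. Choose a surjection $\theta\colon M\to\bbT$ with kernel $H$. On $M$, the function $\psi-\psi^T$ is a sum of terms $\chi\cdot q^\alpha_{\theta,\chi}(\theta)$, where $\chi$ is nontrivial on $T$, so that $(\theta,\chi)$ is a toral pair. Each term is divisible by $(1-\theta)^k$ by \eqref{E}. This proves \eqref{eq:order}.

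If only one torus $T$ occurs, then $N=T$ and \eqref{eq:order} finishes the proof. Otherwise $N=G^\circ$. Fix a component $Y$ of $G_\bbC$. Each torus $T$ that occurs has a coset in $Y$ that belongs to the divisor. Cosets in $Y$ of two different such tori always meet, since the tori have codimension one. By \eqref{eq:order}, $\psi$ is constant on each component of the divisor. It follows that $\psi$ takes a single value $\kappa_Y$ on the part of the divisor in $Y$.

Given $D=hT_\bbC\subset Y$ of multiplicity $k$, choose a component $D'\subset Y$ of the divisor belonging to a different torus. On $D'$, the function $\kappa_Y-\psi^T=\psi-\psi^T$ vanishes to order at least $k$ along $D\cap D'$. The function $\kappa_Y-\psi^T$ on $Y$ is pulled back from the curve $Y/T_\bbC$, and $D'\to Y/T_\bbC$ is a surjective submersion. So it vanishes to order at least $k$ along $D$. By \eqref{eq:order}, so does $\psi-\kappa_Y$.

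Hence $\psi$ is congruent modulo $e_\lambda$ to the locally constant function $Y\mapsto\kappa_Y$, which lies in $\bbC\otimes RU(G/G^\circ)$.
\end{proof}

\begin{theorem}\label{thm:euler}
Let $\lambda$ be a representation of a compact Lie group $G$. Then $C(a_\lambda)$ is $\alpha$-periodic if and only if $|\alpha^H|=0$ whenever $\lambda^H\neq0$, and \eqref{E} holds.
\end{theorem}
\begin{proof}
The first condition is \eqref{D} for $X=C(a_\lambda)=D(S(\lambda)_+)$.

Suppose that $X$ is $\alpha$-periodic, so that it has a unit in some degree $n\alpha$. Take a toral pair on $M$. If $\lambda^M\neq0$, then $q^\alpha_{\theta,\chi}=0$ by Lemma~\ref{lem:characters}. Otherwise $\lambda^{\ker\theta}$ is a sum of $k=\frac12|\lambda^{\ker\theta}|$ positive powers of $\theta$, and a join of power maps gives an $M$-map $S(k\theta)\to S(\lambda)$. Pull the unit back along this map, and take geometric fixed points for $\ker(\theta,\chi)$. Lemma~\ref{lem:moments} then gives \eqref{E}.

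Conversely, assume \eqref{D} and \eqref{E}. Both conditions pass to subgroups, to fixed points for normal subgroups, and to subrepresentations of $\lambda$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:abelian}, it suffices to prove that $\epsilon\,\ell_X(\alpha)=0$ when $G$ is abelian.

If $\lambda^G\neq0$, then $\alpha$ is inflated from $G/G^\circ$ by Lemma~\ref{lem:characters}, and Lemma~\ref{lem:finite} applies. If $\lambda^G=0$, then no cotoral subgroup fixes a nonzero vector of $\lambda^{G^\circ}$. Removing this summand from $\lambda$ therefore does not change $\epsilon X_\Q$. We may now assume that $\lambda$ is as in Lemma~\ref{lem:divisor}, since there is nothing to prove if $\lambda=0$.

Passing to underlying real representations in that lemma, we get $n\alpha=\beta+\beta'$ for some $n\geq1$. Here $\beta$ vanishes in $KO_G^0(S(\lambda))$, and $\beta'$ is inflated from $G/N$. The $J$-homomorphism \cite[Theorem 2.2.1]{Bal} gives a unit in $\pi_\beta^GX$. So $\beta$ satisfies \eqref{D} and $\ell_X(\beta)=0$. It follows that $\beta'$ satisfies \eqref{D} as well. Every subgroup in $\supp(X)$ lies in some $\ker\omega$, and so has finite image in $G/N$. Thus $\ell_X(\beta')=0$ by Lemma~\ref{lem:finite}. By additivity, $\ell_X(\alpha)=0$.
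\end{proof}

\section{Examples}

We end with examples showing that the conditions above cannot be simplified, and with an application to connected groups.

\subsection{Failure of dimension criteria}

\begin{ex}\label{ex:torus}
Let $G=\bbT^2$, and let $\alpha$ be the real virtual representation underlying $\chi(1-\theta)^k$, where $k\geq1$. It restricts to zero on $\ker\theta$, so every $C(a_\theta^m)$ satisfies \eqref{D}. If $m\leq k$, then $\alpha$ vanishes in $KO_G^0(S(m\theta))$, and $C(a_\theta^m)$ is $\alpha$-periodic. If $m>k$, then it is not, by Lemma~\ref{lem:moments}, because $q^\alpha_{\theta,\chi}=(1-t)^k$. In particular, $\alpha$-periodic compact $G$-spectra are not closed under cofibers.\tqed
\end{ex}

\begin{ex}\label{ex:rank}
Let $G$ have rank at least two, and choose a subgroup $M\cong\bbT^2$ with coordinates $\theta,\chi$. The domain $RU(M)$ is finite over $RU(G)$ \cite{SegR}, so every nonzero ideal of $RU(M)$ meets the image of $RU(G)$ nontrivially. Choose $\beta\in RU(G)$ whose restriction is a nonzero multiple of $(1-\theta)(1-\chi)$, and let $\alpha$ underlie $\beta\bar\beta$.

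As $\alpha$ restricts to zero on $\ker\theta$, every compact object in the thick ideal generated by $\Sigma^\infty_+G/\ker\theta$ satisfies \eqref{D}. Suppose that they were all $\alpha$-periodic. Then $q^\alpha_{\theta,\chi^i}=0$ for all $i\neq0$ by Theorem~\ref{thm:ideal}. The restriction of $\bbC\otimes\alpha=2\beta\bar\beta$ to $M$ would then be a Laurent polynomial in $\theta$ alone. This is impossible for a nonzero multiple of $1-\chi$.\tqed
\end{ex}

\begin{ex}\label{ex:cyclic}
Even for finite groups, \eqref{D} cannot be tested on cyclic subgroups alone. Let $G=C_2\times C_2$. The idempotent $\epsilon$ supported at $G$ lies in $A(G)[\frac12]$, so it splits off a compact summand $X$ of $S/3$ with $\supp(X)=\{G\}$. Then $\Phi^CX=0$ for every cyclic $C\subset G$. But $\Sigma^nX\not\simeq X$ for $n\geq1$, because $\Phi^GX=S/3$.\tqed
\end{ex}

\subsection{Connected groups}

\begin{cor}\label{cor:connected}
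Let $G$ be connected, let $\alpha\in RO(G)$, and suppose that the image of $G$ in $O(\lambda)$ has rank at least two. Then $C(a_\lambda)$ is $\alpha$-periodic if and only if a positive multiple of $\alpha$ lies in the image of $a_\lambda\colon\pi_\lambda^GKO_G\to RO(G)$.
\end{cor}
\begin{proof}
The condition says that $\alpha$ is torsion in $KO_G^0(S(\lambda))$. It is sufficient by \cite[Theorem 2.2.1]{Bal}.

For the converse, restrict to a maximal torus $T$. If $\lambda^T\neq0$, then $\alpha=0$ by \eqref{D} and Lemma~\ref{lem:characters}. Otherwise Theorem~\ref{thm:euler} allows us to apply Lemma~\ref{lem:divisor}, and $N=T$ by the rank hypothesis. So a positive multiple of $\bbC\otimes\res^G_T\alpha$ is congruent to an integer modulo $e_\lambda$. This integer is zero, because $\alpha$ has dimension zero. Restriction $KU_G^0(S(\lambda))\to KU_T^0(S(\lambda))$ is injective \cite[Proposition 3.8]{SegK}, so $\bbC\otimes\alpha$ is torsion in $KU_G^0(S(\lambda))$. Passing to underlying real bundles finishes the proof.
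\end{proof}

\begin{ex}
Let $\lambda$ be the standard representation of $U(r)$, with $r\geq2$. The group $KU^0_{U(r)}(S(m\lambda))=RU(U(r))/(e_\lambda^m)$ is torsion-free. So $C(a_\lambda^m)$ is $\alpha$-periodic exactly when $e_\lambda^m$, whose character is $\det(1-g)^m$, divides $\bbC\otimes\alpha$. In particular, no nonzero $\alpha\in RO(U(r))$ works for all $m$.

For $r=1$, by contrast, Corollary~\ref{cor:small} shows that $\alpha=\lambda-2$ works for all $m$. This is James periodicity for stunted complex projective spaces.\tqed
\end{ex}

\end{document}
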